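\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,framed}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{assM}{Assumption M}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\SL}{\operatorname{SL}_2(\Z)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hR}{\widehat{\cR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
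\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{The Moonshine Module as an Equivariant Witten Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

We prove that the Moonshine module is the equivariant Witten genus of a closed,
connected spin manifold on which the Monster acts faithfully. The same holds for
every holomorphic, $C_2$-cofinite vertex operator algebra of CFT-type with central
charge divisible by $24$, and every finite group of automorphisms that acts by real
representations with rational characters. The proof starts from cyclic orbifold
theory, which controls the level of each trace function.

\section*{Introduction}

Modular functions whose coefficients are representations of a finite group have an
algebraic and a geometric source. The best-known algebraic example is the
\emph{Moonshine module} $V^\natural=\bigoplus_{k\geq0}V^\natural_k$, a vertex operator
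algebra whose automorphism group is the Monster and whose graded dimension is $j-744$
\cite{FLM88,Bor92}. The geometric source is the Dirac operator $D$ of a closed spin
manifold $X$. If a finite group $G$ acts on $X$ and on its spin structure, then the
\emph{equivariant Witten genus}
\begin{equation*}
\Phi_G(X)=q^{-\dim(X)/24}\ind_G\Bigl(D\otimes\bigotimes_{k\geq1}S_{q^k}T_\C X\Bigr),
\qquad S_t=\sum_{i\geq0}t^i\operatorname{Sym}^i,
\end{equation*}
is a series of virtual representations of $G$.

\minisec{Hirzebruch's Question}
In 1992 Hirzebruch asked for a closed spin $24$-manifold with $p_1=0$ and Witten genus
$j-744$, and for an action of the Monster on it \cite[Section~6.3]{HBJ92}. The aim was
to obtain the representations $V^\natural_k$ as indices of twisted Dirac operators.
Mahowald and Hopkins constructed the manifold \cite{MH02}. Devalapurkar found analogues
in all dimensions $24n$ and suggested that the Monster acts on them \cite{Dev19}.
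Recently, Gettig proved that no connected $24$-manifold with Hirzebruch's indices admits
a non-trivial smooth action of the Monster \cite[Corollary~4.4]{Get26}. The paper
\cite{AMP26} announces a Monster manifold of a different kind and expresses the hope that
some variant of Hirzebruch's approach will succeed.

\minisec{Realisation Problem}
This leaves the problem behind Hirzebruch's question: is $V^\natural$ the equivariant
Witten genus of any closed spin manifold at all? To our knowledge no such manifold was
known. We show that one exists (Corollary~\ref{cor:main}).

\begin{thm*}
There is a closed, connected spin manifold $X$ with a faithful smooth action of the
Monster $\mathbb{M}$ such that
\begin{equation*}
\Phi_{\mathbb{M}}(X)=\sum_{k\geq0}V^\natural_k\,q^{k-1}.
\end{equation*}
Moreover, $X$ is spin bordant to a string manifold. In particular, all its Pontryagin
numbers involving $p_1$ vanish.
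\end{thm*}

\minisec{Cyclic Orbifolds}
The only information about $V^\natural$ that we need, besides its rational form, comes
from the cyclic orbifold theory of M\"oller \cite{Moe16} and of van Ekeren, M\"oller and
Scheithauer \cite{EMS20}. For an automorphism $g$ of order $n$, the conformal weights of
the modules of the fixed-point subalgebra define a quadratic form of level dividing
$n^2$. Hence the trace function of $g$ is modular for $\Gamma_0(n^2)$
(Proposition~\ref{prop:orb}). It turns out that fixed points of an action of order $n$
produce exactly the modular functions of this level (Lemma~\ref{lem:rat}). So some
multiple of $V^\natural$ is a Witten genus.

\minisec{Integrality}
Most of the work lies in removing this multiple, one prime $p$ at a time. We show that a
fixed power of $p$ turns every series of the right level with $p$-integral coefficients
into a genus (Proposition~\ref{prop:bounded}), and that $V^\natural$ is a $p$-adic limit
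of genera (Proposition~\ref{prop:approx}).

Several of the tools are classical. Section~\ref{sec:triv} is a bordism version of the
link between integral sigma functions, ordinary elliptic curves and the $p$-adic $E_2$
\cite{Kat73,MT91}. We lower levels by Serre's trace argument \cite{Ser73}, remove fixed
points in the manner of Conner and Floyd \cite{CF64}, and use the idempotents of Dress
\cite{Dre69} in an induction of Brauer type. The relation between Moonshine and
equivariant elliptic cohomology is studied in \cite{Gan09}.

\section*{Outlook}

We do not prove that $X$ can be chosen with $p_1(X)=0$. Our construction uses
quaternionic projective spaces in an essential way, and the problem for string manifolds
remains open. We also give no bound for the dimension of $X$. By Gettig's theorem it
exceeds $24$.

\section{Preliminaries}

In this section we fix the notation for modular forms and introduce the ring of Witten
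genera.

\minisec{Theta Function}
Let $q=e^{2\pi i\tau}$, let $E_k$ be the Eisenstein series with constant term $1$ and let
$\Delta$ be the discriminant. We set
\begin{equation*}
\theta(z)=(e^{z/2}-e^{-z/2})\prod_{k\geq1}\frac{(1-q^ke^z)(1-q^ke^{-z})}{(1-q^k)^2}
\end{equation*}
and
\begin{equation*}
u=\theta^2,\quad\zeta=\theta'/\theta,\quad\cP=-\zeta',\quad\wp=\cP+E_2/12,\quad
u_0=e^z+e^{-z}-2.
\end{equation*}
Then $\zeta=1/z+E_2z/12+\ldots$, and the other Laurent coefficients of $\zeta$, as well
as all those of $\wp$, are modular forms. We have
$\cP=u_0^{-1}+\sum_{k,l\geq1}lq^{kl}(e^{lz}+e^{-lz})$ and
\begin{equation}\label{eq:add}
\theta(z+w)\theta(z-w)=u(z)u(w)(\wp(w)-\wp(z)),\qquad\theta(2z)=-\wp'(z)u(z)^2.
\end{equation}

\minisec{Modular Forms}
A \emph{form} is a modular form of even weight for a congruence subgroup that is
holomorphic on the upper half-plane and meromorphic at the cusps. All rings are graded by
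weight and all elements are taken to be homogeneous. A series is \emph{$p$-integral} if
its coefficients are integral over $\Zp$. Congruences between series are meant
coefficientwise.

Let $\xi_n=e^{2\pi i/n}$ and let $\sigma_d$ act on coefficients by
$\xi_n\mapsto\xi_n^d$. For $n\mid N$ let $\cM(n,N)$ be the ring of forms $f$ with
coefficients in $\Q(\xi_n)$ such that
\begin{equation*}
f|\gamma=\sigma_df\quad\text{for all}\quad
\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N).
\end{equation*}
We abbreviate $\cM_n=\cM(n,n^2)$. For $n\geq2$ put $w_n=2\pi i/n$ and $u_n=u(w_n)$. If
$\gamma\in\Gamma_0(n)$ and $\sum a_j$ is even, the transformation law of $\theta$, in
weight $-1$ for each factor, gives
\begin{equation}\label{eq:mult}
\prod\theta(a_jw_n)\big|\gamma=e^{-\pi icd\sum a_j^2/n^2}\,\sigma_d\prod\theta(a_jw_n).
\end{equation}
So $u_n$ is a unit of $\cM_n$ of weight $-2$. We use the following standard facts.
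\begin{itemize}
\item[(M1)] A form with algebraic coefficients has bounded denominators at every cusp. If
$f$ is a $p$-integral form for $\Gamma_1(Mp^r)$ with $p\nmid M$, then $f|\gamma$ is
$p$-integral for all $\gamma\in\Gamma_0(p^r)$. This is the $q$-expansion principle
together with the irreducibility of the Igusa curves \cite{Kat73,KM85}.
\item[(M2)] For $n\geq2$ we have $\cM(n,n)=\Q[E_4,E_6,\Delta^{-1},\wp(w_n)]$, the
coordinate ring of the points of exact order $n$ modulo sign. Thus $f\in\cM(n,n)$ has a
value $f(w)$ at each such point. These values are the $f|\gamma$ for $\gamma\in\SL$, and
Galois conjugation permutes them.
\item[(M3)] For $p\geq5$ we have $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$ modulo $p$, and
$E_{p-1}$ and $E_{p+1}$ are coprime in $\mathbb{F}_p[E_4,E_6]$ \cite{Swi73}.
\end{itemize}

\begin{lem}\label{lem:dec}
Let $n\geq2$ and let $\kappa$ be prime to $n$. Every $f\in\cM_n$ can be written uniquely
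as $\sum_{i=0}^{n-1}u_n^{\kappa i}f_i$ with $f_i\in\cM(n,n)$. If $p\nmid n$ and $f$ is
$p$-integral, then so are the $f_i$.
\end{lem}
\begin{proof}
By \eqref{eq:mult}, $\Gamma_1(n)$ acts on $u_n^\kappa$ by a character of order $n$ with
kernel $\Gamma_1(n)\cap\Gamma_0(n^2)$. Decomposing $f$ into eigenvectors gives unique
forms $f_i$ for $\Gamma_1(n)$. Galois conjugates of forms for $\Gamma_1(n)$ are again
such forms. If we apply automorphisms of $\C$ and elements of $\Gamma_0(n^2)$ to the
decomposition, uniqueness shows that $f_i\in\cM(n,n)$. Finally, $u_n^{\kappa i}f_i$ is a
$\Z[1/n,\xi_n]$-linear combination of the $f|\gamma$. For $p\nmid n$ the series
$u_n^{-1}$ is $p$-integral, so (M1) gives the last claim.
\end{proof}

\minisec{Witten Genus}
A \emph{$G$-manifold} is a closed spin manifold $X$ of dimension divisible by $4$ with a
smooth action of $G$ on $X$ and on the spin structure. Put
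\begin{equation*}
\varphi_G(X)=\ind_G\Bigl(D\otimes\bigotimes_{k\geq1}S_{q^k}(T_\C X-\dim X)\Bigr)
=\Delta^{\dim(X)/24}\,\Phi_G(X).
\end{equation*}
This is an invariant of equivariant spin bordism, to which we give the weight
$\dim(X)/2$. We view it as a class function with values $\varphi_g(X)$. For $g$ of order
$n$ the fixed-point formula \cite{AS68} reads
\begin{equation}\label{eq:fix}
\varphi_g(X)=\sum_{Y\subseteq X^g}\pm\int_Y\prod_i\frac{x_i}{\theta(x_i)}
\prod_j\frac{1}{\theta(y_j+a_jw_n)}.
\end{equation}
Here $x_i$ and $y_j$ are the formal roots of the tangent and normal bundle of the
component $Y$, and $a_jw_n$ are the rotation angles of the lift of $g$. The sum
$\sum a_j$ is even because the $n$-th power of this lift is trivial.

\begin{lem}\label{lem:values}
If $g$ has order $n$, then $\varphi_g(X)\in\cM_n[E_2]$.
\end{lem}
\begin{proof}
Each summand of \eqref{eq:fix} is $\prod\theta(a_jw_n)^{-1}$ times a rational polynomial
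in the non-constant Taylor coefficients of $\log(\theta(z)/z)$ at $0$ and of $\log\theta$
at the $a_jw_n$. Up to multiples of $E_2$, these are Eisenstein series with
$f|\gamma=\sigma_df$ for $\gamma\in\Gamma_0(n)$. Now use \eqref{eq:mult}.
\end{proof}

We shall need the following theorem \cite{Hop02,Dev19}. The genera $\varphi(X)$ of closed
string manifolds are the integral linear combinations of the forms
\begin{equation}\label{eq:string}
E_4^i\Delta^k\ (i>0),\qquad 2E_4^iE_6\Delta^k,\qquad\frac{24}{\gcd(24,k)}\Delta^k,
\end{equation}
where $i,k\geq0$. In particular, there is a connected string manifold $X_0$ with
$\varphi(X_0)=\Delta^{24}$.

Let $\cR(G)$ be the graded ring of all class functions $\Delta^{-24l}\varphi_G(X)$ with
$l\geq0$ and $X$ a $G$-manifold. Sums are formed after multiplying by powers of $X_0$,
and negatives by reversing the orientation. These rings are stable under pull-back along
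homomorphisms and under induction, and they contain the virtual permutation characters.
Their elements are \emph{equivariant}, that is, $f_{g^d}=\sigma_df_g$ for $d$ prime to
$|G|$.

\section{Cyclic Orbifolds}

In this section we isolate the properties of a vertex operator algebra that enter the
construction.

\begin{assM}
Let $G$ be a finite group and $F$ a Laurent series in $q$ whose coefficients are virtual
real representations of $G$ with rational characters. For every $g\in G$, of order $n$,
assume that the trace $F_g$ is a form of weight $0$ for $\Gamma_0(n^2)$.
\end{assM}

\begin{prop}\label{prop:orb}
Let $V$ be a holomorphic, $C_2$-cofinite vertex operator algebra of CFT-type with
central charge $c\in24\Z$. Let $G$ be a finite group of automorphisms such that each
$V_k$ is the complexification of a real representation with rational character. Then
$F=\sum V_kq^{k-c/24}$ satisfies Assumption~M.
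\end{prop}
\begin{proof}
Let $g$ have order $n$. By \cite[Sections~4.7 and~4.8]{Moe16}, the irreducible
$V^{\langle g\rangle}$-modules $W^\alpha$ are indexed by a finite quadratic space whose
level divides $n^2$. Their characters are holomorphic on the upper half-plane and
transform under the Weil representation of this space. The eigenspaces of $g$ in $V$ are
the modules $W^{(0,j)}$, $j\in\Z_n$, and they form an isotropic subgroup.

On such a subgroup, $\gamma\in\Gamma_0(n^2)$ acts by $j\mapsto d^{\pm1}j$, up to a sign
that depends only on $\gamma$ \cite[Section~4]{Sch09}. The sign is $1$ because the
character of $V$ is invariant. By rationality, the character of $W^{(0,j)}$ depends only
on $\gcd(j,n)$. So these characters are invariant under $\Gamma_0(n^2)$, and hence so is
$F_g$.
\end{proof}

The Moonshine module has a rational form invariant under the Monster \cite{FLM88}, so it
is covered by the proposition.

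\section{Group Actions}

In this section we describe the manifolds from which all others will be built.

\minisec{Quaternionic Projective Spaces}
\begin{lem}\label{lem:hp}\leavevmode
\begin{enumerate}
\item Let $\operatorname{Sp}(1)$ act on one coordinate of $\HP^k$, with weights $\pm w$.
The genus is
\begin{equation*}
\epsilon_k(w)=u(w)^{-k}-u(w)^{-1}\Pi_{k-1}(w),
\end{equation*}
where $\Pi_{k-1}\in\Q[E_2,E_4,E_6,\wp]$ and $\Pi_1=\cP$.
\item There is a circle action on $\HP^2$ and its spin structure with genus
\begin{equation*}
\epsilon(w)=\frac{B(w)-E_2}{12u(w)}=-q-(6+3u_0(w))q^2+\ldots,\qquad B=6(\zeta^2-\wp).
\end{equation*}
\end{enumerate}
\end{lem}
\begin{proof}
For a torus element with weights $\pm v_0,\ldots,\pm v_k$ on $\mathbb{H}^{k+1}$ the genus
of $\HP^k$ is
\begin{equation}\label{eq:res}
\frac12\sum_{z=\pm v_j}\Res\frac{\theta(2z)\,dz}{\prod_j\theta(z+v_j)\theta(z-v_j)}.
\end{equation}
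For generic weights this is the fixed-point formula, and the general case follows by
continuity.

In (1) the poles $\pm w$ contribute $u(w)^{-k}$. By \eqref{eq:add} the pole $0$
contributes
\begin{equation*}
\frac{1}{2u(w)}\Res_{z=0}\frac{u(z)^{1-k}\wp'(z)\,dz}{\wp(z)-\wp(w)},
\end{equation*}
which has the stated form.

In (2) take $v_0=v_1=v_2=w/2$. The fixed set is $\mathbb{CP}^2$ with normal weights
$w,w$, so the circle with parameter $w$ acts on the spin structure. Formula
\eqref{eq:res} becomes
\begin{equation*}
\Res_{z=0}\frac{\theta(2z+w)\,dz}{\theta(z)^3\theta(z+w)^3}
=\frac{1}{u(w)}\Bigl(\frac{\zeta(w)^2-\cP(w)}{2}-\frac{E_2}{8}\Bigr).
\end{equation*}
By the heat equation this equals $-\frac12q\frac{d}{dq}u(w)^{-1}$, which gives the
expansion.
\end{proof}

\minisec{Isolated Fixed Points}
For a spin representation $V$, let $1/\theta_V(g)$ denote the contribution to
\eqref{eq:fix} of an isolated fixed point with tangent space $V$. If $V'$ is an oriented
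real representation, then $V=V'\oplus V'$ is special unitary and therefore spin. In this
case $\theta_V(g)=\pm\prod u(v_j)$, where the $v_j$ are the rotation angles of $g$ on
$V'$ and the sign does not depend on $g$.

\begin{lem}\label{lem:loc}
Let $H=C\rtimes P$ with $C$ cyclic of order $m$, and with $P$ trivial or a $p$-group for
a prime $p\nmid m$. Let $M$ be the product of the primes dividing $m$.
\begin{enumerate}
\item There is a virtual $H$-set $a_C$ on which a subgroup $K$ has $M$ fixed points if
$K\supseteq C$, and none otherwise.
\item Let $V$ be a spin representation of $H$ of dimension divisible by $4$ with
$V^C=0$. There are $k\geq0$ and an $H$-manifold $X$ of dimension $\dim V$ with
$\varphi_g(X)=M^k/\theta_V(g)$ whenever $C\subseteq\langle g\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
For a prime $\ell\mid m$ the group $H$ acts on $S_\ell=H/(C^\ell\rtimes P)\cong\Z_\ell$
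by affine maps. A subgroup has $0$, $1$ or $\ell$ fixed points. It has none exactly if it
meets $C$ in a subgroup mapping onto $C/C^\ell$. So
$a_C=\prod_\ell(\ell-S_\ell)(1-S_\ell)$ satisfies (1).

Spin bordism of singular $H$-manifolds, of all dimensions, is an equivariant homology
theory on which the Burnside ring acts. The sphere $S(V)$ is a finite $H$-complex whose
isotropy groups $K$ do not contain $C$, and $a_C$ restricts to zero on each such $K$.
Induction over the skeleta shows that some power $a_C^k$ annihilates the bordism groups
of $S(V)$. Hence $a_C^k\times S(V)$ bounds a manifold that maps equivariantly to $S(V)$
and so has no $C$-fixed points. Glue it to $a_C^k\times D(V)$ and apply \eqref{eq:fix}.
\end{proof}

\minisec{Permutation Actions}
If $4\mid d$, the permutation action of $\operatorname{Spin}(d)\wr S_k$ on
$\mathbb{R}^{dk}$ lifts to $\operatorname{Spin}(dk)$. So the $k$-th power of a
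$G$-manifold is a $(G\wr S_k)$-manifold. We record two consequences.

\begin{lem}\label{lem:perm}\leavevmode
\begin{enumerate}
\item Let $C=\langle h\rangle$ be cyclic. If $f$ is the value at $h$ of an element of
$\cR(C)$, then $f^2$ is the value at $h$ of an element of $\cR(C\rtimes\{\pm1\})$.
\item For a suitable lift of the permutation action, $X_0^G$ is a connected $G$-manifold
with faithful action and $\Phi_G(X_0^G)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) let $h$ act on $X\times X$ by $(h,h^{-1})$ and let $-1$ exchange the factors.
Since the weight is even, $\varphi_{h^{-1}}(X)=\varphi_h(X)$. In (2) the index is the
tensor power of $\Phi(X_0)=1$, up to a sign character that can be absorbed into the lift.
\end{proof}

\section{The Trivial Group}\label{sec:triv}

From here until the end of Section~\ref{sec:approx} we fix a prime $p$ and tensor all the
rings $\cR(G)$ with $\Zp$. In this section we study
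$\cA=\cR(1)\subseteq\Q[E_2,E_4,E_6,\Delta^{-1}]$. The aim is to show that the Hasse
invariant is invertible in $\cA$ modulo $p$, and that $E_2$ can be approximated by
modular forms within $\cA$.

\minisec{Step: Some Genera}
\begin{lem}\label{lem:gens}
The ring $\cA$ contains $2E_2$ and the elements $A_4$ and $A_6$ defined by
\begin{equation}\label{eq:A}
E_4=E_2^2+288A_4,\qquad E_6=E_2^3-432E_2A_4-4320A_6.
\end{equation}
Moreover, $\cP=u^{-1}+\sum_{l\geq1}x_lu^l$ with $x_l\in\cA$.
\end{lem}
\begin{proof}
We have $A_4=q+\ldots$ and $A_6=6q^2+\ldots$, and these leading terms determine them
among the quasimodular forms of weight $4$ and $6$ that are holomorphic at the cusp. The
genus of a K3 surface is $2E_2$, and that of $\HP^2$ is $\epsilon(0)=-A_4$. Take the
circle bundle over $S^2\times S^2$ with $c_1^2=2$ and form the associated $\HP^2$-bundle
using Lemma~\ref{lem:hp}(2). Its genus is twice the coefficient of $w^2$ in
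$\epsilon(w)$, that is, $-A_6$.

By Lemma~\ref{lem:hp}(1), $\epsilon_2=u^{-2}-u^{-1}\cP$ is a power series
$-\sum_{l\geq1}x_lu^{l-1}$. Consider the $\HP^2$-bundle over $\HP^k$ associated with the
Hopf bundle. By \eqref{eq:res} its genus is, up to sign,
$\sum_{l=1}^{k+1}x_l\,\varphi(\HP^{k+1-l})$. Induction on $k$ gives $x_{k+1}\in\cA$.
\end{proof}

We need a modular substitute for $\cP$. Put
\begin{equation*}
(x,\mathsf{e})=
\begin{cases}(\wp,\,1)&\text{if }p\geq5,\\
(E_4\wp-E_6/12,\,E_4)&\text{if }p\leq3.\end{cases}
\end{equation*}
Then $x-\mathsf{e}\cP\in\cA$. For $p\leq3$ this holds because
$(E_2E_4-E_6)/12=60E_2A_4+360A_6$.

\minisec{Step: A Congruence}
\begin{lem}\label{lem:katz}
For every $k\geq1$ there are forms $E$ and $f$ of level one, with $E\equiv1\pmod p$ of
positive weight, such that $EE_2-f\in p^k\cA$. For $p\geq5$ and $k=1$ the weight of $E$
can be taken to be $p-1$.
\end{lem}
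\begin{proof}
Let $l=\lceil p^k/2\rceil$. By Lemma~\ref{lem:gens}, $x^l$ is a Laurent series in $u$
over $\cA$. Its constant term is
\begin{equation*}
\Res_{z=0}x^l\zeta\,dz=f_0+\frac{E_2}{12}\Res_{z=0}x^lz\,dz,
\end{equation*}
where $f_0$ and the last residue are forms of level one. From
$z^2=2\sum_{i\geq1}(-1)^{i-1}u_0^i/(i^2\binom{2i}{i})$ we get
\begin{equation*}
\Res_{z=0}u_0^{-i}z\,dz=\frac{2(-1)^{i-1}}{i\binom{2i}{i}}\qquad(i\geq1).
\end{equation*}
The integer $i\binom{2i}{i}$ divides $\operatorname{lcm}(1,\ldots,2i)$. Its $p$-adic
valuation is therefore less than $k$ for $i<l$. For $i=l$ the valuation is exactly $k$,
since $2l-1=p^k$ or $2l=2^k$.

Now $x^l$ is a Laurent series in $u_0$ over $\Zp[[q]]$ with leading term
$\mathsf{e}^lu_0^{-l}$, and $\mathsf{e}\equiv1\pmod p$. Hence
$\Res x^lz\,dz=\pm2E/(l\binom{2l}{l})$ with $E\equiv1\pmod p$. Multiplying the constant
term by $6l\binom{2l}{l}$ proves the claim.
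\end{proof}

\minisec{Step: Hasse Forms}
A \emph{Hasse form} is a form of level one and positive weight divisible by $4$ whose
expansion lies in $1+p\Zp((q))$.

\begin{prop}\label{prop:triv}\leavevmode
\begin{enumerate}
\item The ring $\cA$ contains $\Zp[E_4,\Delta^{\pm1}]$ and $2E_6$.
\item Every Hasse form is a unit in $\cA/p\cA$.
\item For every $k$ there are a Hasse form $E$ and a form $f$ of level one with
$EE_2-f\in p^k\cA$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p\geq5$. Then (1) follows from \eqref{eq:string}. Lemma~\ref{lem:katz} with $k=1$
and (M3) show that $E_{p+1}$ lies in the ideal $(p,E_{p-1})$ of $\cA$. By (M3) again,
this ideal contains a power of $\Delta$. So $E_{p-1}$ is a unit modulo $p$.

Let $p\leq3$. Substituting \eqref{eq:A} into $1728\Delta=E_4^3-E_6^2$ gives
\begin{equation*}
\Delta=E_2^4A_4+5E_2^3A_6+36E_2^2A_4^2+13824A_4^3-2160E_2A_4A_6-10800A_6^2.
\end{equation*}
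A prime ideal of $\cA$ containing $p$ and $E_4$ would lift to the integral extension
$\cA[E_2]$. There it would contain $E_2$ by \eqref{eq:A}, and hence the unit $\Delta$.
So $E_4$ is a unit modulo $p$. Since $24\Delta$ and $E_4\Delta$ lie in $\cA$, so does
$\Delta$. This proves (1).

In both cases we have found one Hasse form that is a unit modulo $p$. Any two Hasse forms
have powers of equal weight, and these differ by an element of
$p\Zp[E_4,\Delta^{\pm1}]$. This proves (2). For (3), multiply the relation of
Lemma~\ref{lem:katz} for $k+1$ by $E$ and note that $2E\in\cA$ by (1).
\end{proof}

\section{Cyclic Groups}

In this section we show that a fixed power of $p$ turns every $p$-integral series of the
correct level into a genus.

Let $C=\langle g\rangle$ have order $n=mp^r$ with $p\nmid m$. Let $\cR_n$ be the ring of
values at $g$ of the elements of $\cR(C)$. Let $\cO_n$ be the ring of those $f\in\cM_n$
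for which $f|\gamma$ is $p$-integral for all $\gamma\in\SL$. It contains $u_d$ for
$1<d\mid n$. Taking symmetric functions of the $f|\gamma$ shows that $\cO_n$ is integral
over $\Zp[E_4,\Delta^{\pm1}]$. By Lemma~\ref{lem:dec} and (M2) it lies in a finite
extension of $\Q(E_4,\Delta)$, so it is a finite module over this ring. Finally, let
$\cT_n=\cO_n\cR_n$ be the ring generated by $\cO_n$ and $\cR_n$. Its elements are
$p$-integral.

\minisec{Step: Rational Coefficients}
\begin{lem}\label{lem:rat}
We have $\cR_n\otimes\Q=\cM_n[E_2]$, and $p^b\cT_n\subseteq\cR_n$ for some $b$. If
$n\geq2$ and $p\nmid n$, then $u_n^{\pm1}$ and $x(w_n)$ lie in $\cR_n$.
\end{lem}
\begin{proof}
Let $n\geq2$. Lemma~\ref{lem:loc} gives $M^ku_n^{-1}\in\cR_n$. Since $u_n$ is integral
over $\Zp[E_4,\Delta^{\pm1}]$, it is a polynomial in $u_n^{-1}$ over this ring. Moreover,
$\cP(w_n)=u_n^{-1}-u_n\epsilon_2(w_n)$. So $u_n^{\pm1}$ and $\cP(w_n)$ lie in
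$\cR_n[1/M]$, which gives the last claim. Together with Lemmas~\ref{lem:dec}
and~\ref{lem:values} and (M2) it gives the first, which is clear for $n=1$. Since $\cO_n$
is a finite module, $p^b\cO_n\subseteq\cR_n$ for some $b$, and then
$p^b\cT_n\subseteq\cR_n$.
\end{proof}

\minisec{Step: Other Cusps}
Put $\cW=\cM(n,m^2p^r)\subseteq\cM_n$. A $p$-integral element of $\cW$ can have large
denominators at other cusps. The circle action on $\HP^2$ absorbs them.

\begin{lem}\label{lem:cusps}
Every $p$-integral $f\in\cW$ lies in $\cT_n$.
\end{lem}
\begin{proof}
If $r=0$, then $f\in\cO_n$ by (M1). Let $r\geq1$. The series
$B(w_{p^r})=E_2+12u_{p^r}\epsilon(w_{p^r})$ is a form in $\cM(p^r,p^r)$ of weight $2$.
Its square lies in $\cT_n$, because $2E_2$ and $E_2^2$ lie in $\cA$. Hence
\begin{equation*}
v=1+pB(w_{p^r})^6/\Delta\in\cT_n.
\end{equation*}
We compute the values of $v$ at the points $w=2\pi i(\alpha\tau+\beta)$ of exact order
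$p^r$, where $0\leq\alpha<1$. Fix any extension of the $p$-adic absolute value to
$\overline\Q$ and let $\|\cdot\|$ be the associated Gauss norm on series.

If $\alpha=0$, then $v(w)$ is a Galois conjugate of $v$, and $v(w)\equiv1\pmod p$. If
$\alpha>0$, the value of the form $B(w_{p^r})$ at $w$ is
$6((\zeta(w)+\alpha)^2-\wp(w))$. Here $\zeta(w)+1/2$ and $\wp(w)-1/12$ have integral
expansions. So this value differs from $6\alpha^2$ by a series of norm at most
$\max(1,|6\alpha|)$, which is less than $|6\alpha^2|$. Thus
\begin{equation*}
v(w)=\lambda_w\Delta^{-1}(1+\delta_w),\qquad
\lambda_w=p(6\alpha^2)^6,\quad|\lambda_w|>1,\quad\|\delta_w\|<1.
\end{equation*}

Let $\nu$ be the product of the $v(w)$ over all $w$ modulo sign, divided by the product
of the $\lambda_w$. Then $\nu\in\Q[j]$, and $\nu\Delta^l$ is a Hasse form for some $l>0$.
The quotient $t=\nu/v$ is a constant times the product of the other $v(w)$, so it lies in
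$\cM(p^r,p^r)$. We have $\|t|\gamma\|=1$ for $\gamma\in\Gamma_0(p^r)$ and
$\|t|\gamma\|<1$ otherwise. In particular, $t\in\cO_n$. Since $tv=\nu$,
Proposition~\ref{prop:triv}(2) shows that $t$ is a unit in $\cT_n/p\cT_n$.

By (M1), both $t^kf$ and $p^kf$ lie in $\cO_n$ for large $k$. As $t^k$ and $p^k$ generate
the unit ideal of $\cT_n$, we obtain $f\in\cT_n$.
\end{proof}

\minisec{Step: Multipliers}
\begin{lem}\label{lem:sat}
Every $p$-integral $f\in\cM_n[E_2]$ lies in $\cT_n$.
\end{lem}
\begin{proof}
Call $f\in\cM_n[E_2]=\cT_n\otimes\Q$ \emph{reducible} if for every $k$ there is a Hasse
form $E$ with $Ef\in\cW+p^k\cT_n$. Sums and products of reducible elements are reducible,
since each element has a $p$-power multiple in $\cT_n$. The elements of $\cW$ are
reducible, and so is $E_2$ by Proposition~\ref{prop:triv}(3).

Let $r\geq1$ and write $u=u_{p^r}$. Lemma~\ref{lem:hp}(1) gives
\begin{equation*}
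u=u^l\,\Pi_{l-1}(w_{p^r})+u^{l+1}\epsilon_l(w_{p^r}).
\end{equation*}
If $p^r\mid l$, then $u^l\in\cW$ by \eqref{eq:mult}, so the first term lies in $\cW[E_2]$
and is reducible. The series $u$ is divisible by $1-\xi_{p^r}$. For large $l$ the series
$u^l/p^k$ is therefore $p$-integral and lies in $\cT_n$ by Lemma~\ref{lem:cusps}. Then
the second term lies in $p^k\cT_n$. Hence $u$ is reducible.

By \eqref{eq:mult}, $u_n^i/u^{i'}\in\cW$ whenever $i\equiv i'm^2\pmod{p^r}$. So
Lemma~\ref{lem:dec} shows that $\cW$, $E_2$ and $u$ generate $\cM_n[E_2]$. For $r=0$ we
simply have $\cW=\cM_n$. In either case every element is reducible.

Now let $f$ be $p$-integral and write $Ef=f_1+f_2$ with $f_1\in\cW$ and $f_2\in\cT_n$.
Then $f_1$ is $p$-integral, so $Ef\in\cT_n$ by Lemma~\ref{lem:cusps}. Also
$p^kf\in\cT_n$ for some $k$, and $E$ and $p^k$ generate the unit ideal.
\end{proof}

\begin{prop}\label{prop:bounded}
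For every finite group $G$ there is a $b$ with the following property. If $f$ is an
equivariant class function whose values $f_g$ are $p$-integral elements of
$\cM_{|g|}[E_2]$ of weight $0$, then $p^bf\in\cR(G)$.
\end{prop}
\begin{proof}
For a cyclic subgroup $C$, let $f_C$ be the class function on $C$ that agrees with $f$ on
the generators and vanishes elsewhere. By Lemmas~\ref{lem:rat} and~\ref{lem:sat}, and
after multiplication by $a_C$, we have $p^{b'}f_C\in\cR(C)$ with $b'$ independent of $f$.
Now use $|G|f=\sum_C|C|\Ind_C^Gf_C$, where $C$ runs through all cyclic subgroups.
\end{proof}

\section{Approximation}\label{sec:approx}

In this section we approximate a series satisfying Assumption~M by genera. Let $\hR(G)$
consist of the $p$-adic limits of sequences of fixed weight in $\cR(G)$, where limits are
taken value by value and uniformly in the coefficients. This is a ring, stable under
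pull-back and induction. By Proposition~\ref{prop:triv}(2) it contains the inverse of
every Hasse form.

Let $C=\langle h\rangle$ be cyclic of order $m$ with $p\nmid m$. Put
$C^*=C\rtimes\{\pm1\}$ if $p=2$ and $m>1$, and $C^*=C$ otherwise. Let $\cB$ be the ring
of values at $h$ of the elements of $\hR(C^*)$. After multiplication by $a_C/M$, such an
element is supported on the generators of $C$ and determined by its value at $h$. So
$\cB$ is closed under limits of fixed weight.

\minisec{Step: Scalars}
\begin{lem}\label{lem:scalars}
Every $p$-integral $f\in\cM(m,m^2p^R)$ of weight divisible by $4$ lies in $\cB$.
\end{lem}
\begin{proof}
We first reduce to $R=0$, following Serre \cite[Section~3.2]{Ser73}. Let $R\geq1$, let
$E$ be a Hasse form of weight $k$, and put
\begin{equation*}
W(\tau)=E(p^{R-1}\tau)-p^kE(p^R\tau).
\end{equation*}
Then $W\equiv1\pmod p$, while $W|\gamma\equiv0\pmod p$ for
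$\gamma\in\Gamma_0(p^{R-1})\setminus\Gamma_0(p^R)$. Let $f_i$ be the trace of $fW^{p^i}$
from $\Gamma_1(m^2)\cap\Gamma_0(p^R)$ to $\Gamma_1(m^2)\cap\Gamma_0(p^{R-1})$. The trace
commutes with Galois conjugation and with the diamond operators, so
$f_i\in\cM(m,m^2p^{R-1})$. Moreover, $f_i/E^{p^i}$ tends to $f$.

Now let $R=0$. For $m=1$ use Proposition~\ref{prop:triv}(1). For $m\geq2$ put $\kappa=2$
if $p=2$ and $\kappa=1$ otherwise. By Lemmas~\ref{lem:rat} and~\ref{lem:perm}(1), $\cB$
contains $u_m^{\pm\kappa}$ and $x(w_m)^\kappa$. By Lemma~\ref{lem:dec} it remains to
treat a $p$-integral $f\in\cM(m,m)$ of weight divisible by $2\kappa$. Consider
\begin{equation*}
\Lambda(T)=\sum_wf(w)\prod_{w'\neq w}\frac{T-x(w')^\kappa}{(x(w)-x(w'))^\kappa},
\end{equation*}
where $w$ and $w'$ run through the points of exact order $m$ modulo sign. The $f(w)$ and
$x(w')$ are $p$-integral by (M1). By \eqref{eq:add}, each difference $x(w)-x(w')$ is
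$\mathsf{e}$ times a form without zeros whose inverse is $p$-integral.

Up to powers of $\mathsf{e}$, the coefficients of $\Lambda$ are thus $p$-integral forms
of level one and weight divisible by $2\kappa$. They lie in $\cB$ by
Proposition~\ref{prop:triv}. For odd $p$ we have $\Lambda(x(w_m))=f$. For $p=2$ we have
$\Lambda(x(w_m)^2)\equiv f\pmod2$. We then repeat the argument with half the difference,
multiplied by a power of $E_4$, and pass to the limit.
\end{proof}

\minisec{Step: Characters}
We use the following consequence of the theorems of Roquette \cite{Roq58}, Ritter
\cite{Rit72} and Segal \cite{Seg72}. A rational-valued virtual character of a $p$-group
is a virtual permutation character, provided that $p$ is odd or that it is the character
of a virtual real representation.

\begin{lem}\label{lem:chars}
Let $H=C\rtimes P$, where the $p$-group $P$ acts on $C$ through a homomorphism
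$\eps\colon P\to\{\pm1\}$ with kernel $P_0$, taken trivial if $m=1$. Let $V$ be a virtual
real representation of $H$ with rational character and put $\psi(s)=\tr_V(hs)$ for
$s\in P_0$. Then $\hR(H)$ contains an element of weight $0$ whose value at $hs$ is
$\psi(s)$ for all $s\in P_0$.
\end{lem}
\begin{proof}
We have $\psi=\sum_\lambda\lambda(h)\tr_{V_\lambda}$, where $V_\lambda$ is the part of
$V\otimes\C$ on which $C$ acts by the character $\lambda$. Composing the elements of
$P\setminus P_0$ with complex conjugation gives an action of $P$ on $V_\lambda$ in which
these elements are antilinear. Expand the $\lambda(h)$ in a $\Z$-basis of $\Z[\xi_m]$
containing $1$. The field $\Q(\xi_m)$ is linearly disjoint from the fields of $p$-power
roots of unity, and $\psi$ is rational. Hence $\psi$ is the character on $P_0$ of a
virtual complex representation $U$ with such a semilinear action of $P$. If $p$ is odd or
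$m=1$, then $\psi$ is a virtual permutation character and we are done.

Let $p=2$ and $m>1$. Regard $U$ as a virtual real representation of the $2$-group
$\mu_4\rtimes P$, where the fourth roots of unity $\mu_4$ act by scalars. Antilinear maps
have trace $0$, so its character is rational. Hence $U$ is an integral combination
$\sum n_L[(\mu_4\rtimes P)/L]$ of permutation representations.

We pass to the eigenspace of $i\in\mu_4$ with eigenvalue $i$ in the complexification.
Only subgroups with $L\cap\mu_4=1$ contribute. Such an $L$ is the graph of a crossed
homomorphism $\chi\colon K\to\mu_4$ on a subgroup $K\leq P$. For a function $\phi$ on
$\mu_4$ and $s\in P_0$ put
\begin{equation*}
I_L[\phi](s)=\sum_{\substack{y\in P/K\\y^{-1}sy\in K}}
\phi\bigl(\chi(y^{-1}sy)^{\eps(y)}\bigr).
\end{equation*}
Write $\iota$ for the inclusion $\mu_4\to\C^\times$. Counting fixed points shows that the
eigenspace belonging to $L$ has character $I_L[\iota^{-1}]$. Since $\psi$ is real,
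\begin{equation}\label{eq:psi}
\psi=\sum n_LI_L[\iota]=\sum n_LI_L[\iota^{-1}].
\end{equation}

Consider the dihedral group $H_1=(C\times\mu_4)\rtimes\{\pm1\}$. Let $V'$ be the sum of
the two planes on which $h$ acts by $\xi_m$ and $\mu_4$ acts by $\iota$ and trivially,
respectively. It is oriented. By Lemma~\ref{lem:loc} there is $\beta\in\cR(H_1)$ of
weight $4$ whose value at $he^z$, for $e^z\in\mu_4$, is
\begin{equation*}
u(w_m+z)^{-1}u_m^{-1}=b_0+b_1e^z+b_2e^{2z}+b_3e^{3z},\qquad
b_i\in\Z_{(2)}[\xi_m][[q]].
\end{equation*}
The series $b_0$, $b_2$ and $b=b_1+b_3$ are rational linear combinations of these four
values. So they lie in $\cM(m,16m^2)$, and hence in $\cB$ by Lemma~\ref{lem:scalars}.

Now $u(w_m+z)$ is $\xi_me^z+\xi_m^{-1}e^{-z}-2$ times a square. Modulo $2$ and
$e^{2z}-1$, squares do not depend on $e^z$, so $u(w_m+z)\equiv u_me^z$. Therefore
$b\equiv u_m^{-2}\pmod2$, and a geometric series shows that $b^{-1}\in\cB$.

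Each $L$ defines a homomorphism $C\rtimes K\to H_1$. Pull $\beta$ back along it and
induce to $H$. The value at $hs$ is $I_L[\sum b_i\iota^i](s)$, because $h^{-1}e^z$ is
conjugate to $he^{-z}$ in $H_1$. Summing with the coefficients $n_L$ and using
\eqref{eq:psi}, we obtain an element of $\cR(H)$ with values
\begin{equation*}
b\,\psi+b_0\sum n_LI_L[1]+b_2\sum n_LI_L[\iota^2].
\end{equation*}
The last two sums are values of virtual permutation characters, since $\iota^2$ extends
to a sign character of $H_1$. The scalars $b_0$, $b_2$ and $b^{-1}$ are values of
elements pulled back along $H\to C^*$. Solving for $\psi$ proves the lemma.
\end{proof}

\minisec{Step: Induction}
\begin{prop}\label{prop:approx}
If $F$ satisfies Assumption~M, then $F\in\hR(G)$.
\end{prop}
\begin{proof}
For a cyclic subgroup $C=\langle h\rangle$ of order $m$ prime to $p$, let $P$ be a Sylow
$p$-subgroup of its normaliser $N_C$. Put $H_C=C\rtimes P$, and let $P_0$ be the
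centraliser of $C$ in $P$. The character of $a_C$ is supported on the elements $h's$,
where $h'$ generates $C$ and $s\in P_0$. An equivariant class function supported on this
set is determined by its values at the elements $hs$.

Let $\pi=\sum\Ind_{H_C}^Ga_C$, summed over the conjugacy classes of such $C$. If $h$ is
the $p'$-part of $g$, then $\pi(g)$ is $M$ times the number of fixed points of $g$ on
$N_C/H_C$. Here $h$ acts trivially, so this number is congruent to $[N_C:H_C]$ modulo
$p$. Thus all values of $\pi$ are prime to $p$, and $\pi^{-1}\in\hR(G)$ as a limit of
powers of $\pi$. Since $\pi F=\sum\Ind_{H_C}^G(a_CF)$, it suffices to show that
$a_CF\in\hR(H_C)$.

Let $P^*\leq P$ be the subgroup acting on $C$ by $\pm1$, and let $H=C\rtimes P^*$. The
coefficients of the function $s\mapsto F_{hs}$ on $P_0$ span a lattice. Choose a basis
$\psi_1,\ldots,\psi_k$ of it and write $F_{hs}=\sum c_i\psi_i(s)$. The $c_i$ have
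integral coefficients and are rational linear combinations of the $F_{hs}$. By
Assumption~M they lie in $\cM(m,m^2p^R)$ for some $R$. Lemmas~\ref{lem:scalars}
and~\ref{lem:chars} now give $a_CF\in\hR(H)$.

If $P^*=P$, we are done. Otherwise regard $P/P^*$ as a subgroup of
$(\Z/m)^\times/\{\pm1\}$ and put
\begin{equation*}
e=\prod_{1\neq d\in P/P^*}\frac{x(w_m)}{x(w_m)-x(dw_m)}.
\end{equation*}
Up to a power of $\mathsf{e}$ this is a $p$-integral element of $\cM(m,m)$, so
$e\in\cB$. Lagrange interpolation gives $\sum_{d\in P/P^*}\sigma_de=1$. Let
$\tilde e\in\hR(H)$ be pulled back from an element of $\hR(C^*)$ with value $e$ at $h$.
Then $a_CF=\Ind_H^{H_C}(\tilde e\,a_CF)$, which completes the proof.
\end{proof}

\section{Main Results}

We now combine the results for all primes.

\begin{framed}
\begin{thm}\label{thm:main}
Let $G$ and $F$ satisfy Assumption~M. Then $F=\Phi_G(X)$ for a closed, connected spin
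manifold $X$ with a faithful smooth action of $G$. The manifold $X$ can be chosen spin
bordant to a string manifold.
\end{thm}
\end{framed}
\begin{proof}
Fix a prime $p$ and let $b$ be as in Proposition~\ref{prop:bounded}. By
Proposition~\ref{prop:approx} we can write $F=F'+p^bf$, where
$F'\in\cR(G)\otimes\Zp$ has weight $0$ and $f$ is $p$-integral. By Assumption~M and
Lemma~\ref{lem:values}, $f$ satisfies the hypotheses of Proposition~\ref{prop:bounded}.
So $F\in\cR(G)\otimes\Zp$. As this holds for all $p$, we obtain $F\in\cR(G)$. This means
that $F=\Phi_G(X_1)$ for a $G$-manifold $X_1$ of dimension $24l$ with $24\mid l$.

The series $\Delta^lF_1=\varphi(X_1)$ is a holomorphic modular form of level one with
integral coefficients. By \eqref{eq:string} it is the genus of a string manifold $X_2$.
Add to $X_1$ the manifolds $X_2$ and $-X_1$, both with the trivial action. This does not
change the equivariant genus, and the underlying manifold becomes spin bordant to $X_2$.

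Next multiply by $X_0^G$. By Lemma~\ref{lem:perm}(2), $\Phi_G$ is again unchanged, and
now every component contains points with trivial stabiliser. Attaching $1$-handles along
free orbits makes the manifold connected without changing its equivariant spin bordism
class.
\end{proof}

Together with Proposition~\ref{prop:orb} this gives the result announced in the
introduction.

\begin{framed}
\begin{cor}\label{cor:main}
Let $V$ and $G$ be as in Proposition~\ref{prop:orb}. Then there is a closed, connected
spin manifold $X$ with a faithful smooth action of $G$, spin bordant to a string
manifold, such that
\begin{equation*}
\Phi_G(X)=\sum_{k\geq0}V_k\,q^{k-c/24}.
\end{equation*}
In particular, the Moonshine module is the equivariant Witten genus of a closed,
connected spin manifold with a faithful action of the Monster.
\end{cor}
\end{framed}

\end{document}
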